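# The Langevin equation on a cell complex: the continuum limit, with interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a closed Hamiltonian field on a finite cell complex with at most one background oscillator per cell. For free cochains in every dimension $D\ge2$ we find the limit of vanishing cell volume, and for identically distributed cells a necessary and sufficient condition for white noise. In two dimensions we prove convergence to the renormalised Parisi–Wu equation for stable polynomial interactions, including couplings between different degrees. The friction is corrected by the Green function of the complex. The oscillators can even be omitted if the cells have suitable random masses.

## Introduction.

Stochastic quantisation [2] obtains a Euclidean field theory from a Langevin equation whose noise is put in by hand. If space is made of cells, one may hope that the cells supply this noise. Vanderseypen [1] attached a background mode to each cell of a finite complex, coupled it to a field, and extracted a Langevin equation with memory. The noise correlation in that paper is a finite trigonometric sum. Its replacement by a $\delta$-function at zero cell volume is suggested but not proved. The equations are linear, and cochains of different degrees cannot interact.

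We remove these restrictions for a classical version of the model, in which each background oscillator is tied to its own cell by a spring. The motion is deterministic. Randomness enters only through Gibbs initial data and a frozen, independent choice of the cell parameters. The results are the following.

(a) On every finite complex, the linear response of the field equals an explicit averaged response, up to an explicit error (Theorem 1).

(b) Free fields have a Langevin limit along a general class of refinements, which includes cubical complexes in all dimensions $D\ge2$. For equivalent cells our condition is also necessary (Theorem 2).

(c) In $D=2$ the nonlinear Hamiltonian flow converges to the renormalised Parisi–Wu equation, or to its time-fractional analogue. Different degrees may be coupled both linearly and nonlinearly (Theorem 3).

(d) The $\delta$-function suggested in [1] does appear, but it can give the wrong friction. If it has strength $2\gamma_0$, the true friction is the limit of $\gamma_0/\sqrt{1+\kappa g}$, where $\kappa$ is the spring constant and $g$ the diagonal Green function of the complex.

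One special case has no oscillators at all. On the square lattice of mesh $h$, let $\chi_x$ be independent and uniform on $(0,1)$, and let $g\sim h^2\log(1/h)/2\pi$ be the diagonal entry of $(1-\Delta_h)^{-1}$. In Gibbs equilibrium, the lattice wave equation
$$\Big(\frac{2\gamma}{\pi}\Big)^2\frac{g}{\chi_x^2}\,\partial_t^2\phi=(\Delta_h-1)\phi\;-:\!P'(\phi)\!: \tag{1}$$
converges in law to
$$\gamma\,\partial_t\phi=(\Delta-1)\phi\;-:\!P'(\phi)\!:+\sqrt{2\gamma}\,\xi , \tag{2}$$
where $\xi$ is space-time white noise.

Oscillator baths go back to [3,4]. The limit theorems of [5,6,7], which include power-law memory, concern finitely many observed coordinates coupled to an ever larger bath. Here the bath is never larger than the field, and the limit needs renormalisation. Equation (2) has been derived from spin dynamics that are already stochastic [8]. Random initial data can turn into a stochastic forcing for a quadratic wave equation [9], but the limit there is again a wave equation. I know of no earlier derivation of (2) from a finite Hamiltonian system with boundedly many degrees of freedom per cell.

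Several ideas come from elsewhere. Damping by undamped resonators is known in structural acoustics [10], where Weaver [11] applied Foldy's average $t$-matrix approximation [12] formally. Theorem 1 is an error bound for that approximation. It is related to capacity terms in perforated domains [13] and to point-charge approximations [14]. The linear part of (1) has the resolvent of Bouchaud's trap model at spectral parameter $z^2$. The scaling limit of that model is known [15,16], and I claim no novelty for this particular resolvent limit. We interpret (2) following Da Prato and Debussche [17], and identify its solution by an argument like that of Röckner, Zhu and Zhu [18]. Stochastic quantisation with memory appears in [19], and singular equations with fractional memory in [20].

The first section fixes the complexes and the equilibrium measures. The second derives the Langevin equation and ends with two examples, which give (d) and (1).

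## Prolegomena.

This section contains the geometric quantities that control the limit and the static estimates needed for interactions. The letter $C$ without a time argument denotes a constant independent of the refinement.

**Cochains and the Green function.** Let $K$ be a finite cell complex. A cochain is a real vector $\phi=(\phi_c)$ indexed by the cells of all degrees. As in [1], the cells are orthonormal. The free action is $\frac12\langle\phi,A\phi\rangle$, where $A$ is any symmetric positive definite matrix. It may connect different degrees. Put
$$G=A^{-1},\qquad g_c=G_{cc},\qquad b=\max_c\frac{(G^2)_{cc}}{g_c},\qquad L=\|A\|\max_c g_c\ \ge1 .$$

**Refinements.** Consider a sequence $(K_n,A_n)$ whose cochain spaces are embedded isometrically in a separable Hilbert space $\mathcal H$. Green functions, resolvents and covariances are extended by zero on the orthogonal complement. We call the sequence *admissible* if

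- **(A1)** $G_n\to\mathcal G=\mathcal A^{-1}$ strongly, where $\mathcal A$ is self-adjoint and bounded below by a positive constant;
- **(A2)** $b_n\to0$ and $\sup_n b_nL_n<\infty$.

Condition (A1) implies $\sup_n\|G_n\|<\infty$ and
$$(A_n+s)^{-1}=G_n(1+sG_n)^{-1}\to(\mathcal A+s)^{-1}\quad\text{strongly, for } s\ge0. \tag{3}$$

**Cubical complexes.** Divide $\mathbb T^D=(\mathbb R/2\pi\mathbb Z)^D$ into cubes of side $h=2\pi/(2n+1)$. A cell is a pair $(x,I)$ of a base vertex and a set of directions. Writing $\phi_{(x,I)}=h^{D/2}\phi_I(x)$ turns a cochain into a function on the vertices with values in the exterior algebra $\Lambda$ of $\mathbb R^D$. Trigonometric interpolation with frequencies in $B_n=\{-n,\dots,n\}^D$ then embeds the cochains isometrically in $\mathcal H=L^2(\mathbb T^D;\Lambda)$.

Let $d_n$ be the coboundary divided by $h$, and $\mathcal D_n=d_n+d_n^*$. For fixed $|\beta|<2$ take
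$$A_n=1+\beta\mathcal D_n+\mathcal D_n^2,\qquad \mathcal A=1+\beta\mathcal D+\mathcal D^2,\qquad \mathcal D=d+d^* .$$
The term with $\beta$ couples neighbouring degrees. If $\beta=0$ one may also keep a single degree, and degree zero gives the scalar field.

The symbol of $\mathcal D_n^2$ is the scalar $\lambda=4h^{-2}\sum_j\sin^2(hk_j/2)$, which lies between $4|k|^2/\pi^2$ and $|k|^2$. Hence, with $\langle k\rangle^2=1+|k|^2$,
$$G_n(k)=\frac{1+\lambda-\beta\mathcal D_n(k)}{(1+\lambda)^2-\beta^2\lambda},\qquad C^{-1}\langle k\rangle^{-2}\le G_n(k)\le C\langle k\rangle^{-2}. \tag{4}$$
These symbols converge pointwise, which gives (A1). Since $\mathcal D_n(k)$ has zero diagonal, all cells have the same value $g_c=g_n$. Moreover
$$g_n\asymp h^D\sum_{k\in B_n}\langle k\rangle^{-2},\qquad (G_n^2)_{cc}\le Ch^D\sum_{k\in B_n}\langle k\rangle^{-4},\qquad \|A_n\|\asymp h^{-2}.$$
For $D=2$ this gives $g_n\asymp h^2\log(1/h)$, $b_n=O(1/\log(1/h))$ and $L_n\asymp\log(1/h)$. For $D\ge3$ it gives $g_n\asymp h^2$, $b_n=O(h)$ and $L_n\asymp1$. So cubical complexes are admissible for all $D\ge2$.

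**Wick polynomials.** Now let $D=2$. Let $\mu_n$ and $\mu$ be the centred Gaussian measures with covariances $G_n$ and $\mathcal G$. For a polynomial $Q$ on $\Lambda$ set
$$:\!Q\!:_n\;=\exp\Big(-\tfrac12\sum_{I,J}S_{IJ}\,\partial_I\partial_J\Big)Q,$$
where $S$ is the covariance matrix of $\phi(x)$ under $\mu_n$. Let $\Pi_N$ project on the frequencies in $B_N$. In the continuum, $:\!Q(\phi)\!:$ is the limit of $Q(\Pi_N\phi)$, Wick ordered with the covariance of $\Pi_N\phi(x)$ under $\mu$.

Fix a polynomial $P$ on $\Lambda$ of degree $2p\ge2$ whose top homogeneous part is positive away from the origin. Define
$$U_n(\phi)=h^2\sum_x:\!P\!:_n(\phi(x)),\qquad F_n=\nabla U_n,\qquad \rho_n=\frac{e^{-U_n}}{\int e^{-U_n}d\mu_n},\qquad \nu_n=\rho_n\mu_n .$$
Thus $F_n(\phi)$ interpolates $x\mapsto\;:\!\nabla P\!:_n(\phi(x))$. In the continuum put $U=\int:\!P(\phi)\!:dx$ and $F=\;:\!\nabla P(\phi)\!:$, and define $\rho$ and $\nu$ in the same way.

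The next lemma is the usual lattice approximation with Nelson's bound [21], adapted to our setting.

**Lemma.** *For all $q<\infty$, the limits defining $:\!Q(\phi)\!:$ exist in $L^q(\mu;H^{-1/4})$. Let $\zeta$ be a spatial white noise, $\phi^{(n)}=G_n^{1/2}\zeta$ and $\phi=\mathcal G^{1/2}\zeta$. Then $\phi^{(n)}\to\phi$ and $F_n(\phi^{(n)})\to F(\phi)$ in $L^q(H^{-1/4})$, and $\rho_n(\phi^{(n)})\to\rho(\phi)$ in $L^q$.*

*Proof.* On $\mathbb Z^2$ one has $\sum_l\langle l\rangle^{-s}\langle k-l\rangle^{-s'}\le C\langle k\rangle^{2-s-s'}$ when $s,s'<2<s+s'$. Iterating with exponents close to $2$ gives
$$\sum_{k_1+\dots+k_j=k}\ \prod_i\langle k_i\rangle^{-2}\le C_j\langle k\rangle^{-7/4}. \tag{5}$$

Let $Q$ be a monomial of degree $j\ge1$. The $k$-th Fourier coefficient of the interpolant of $:\!Q\!:_n(\phi^{(n)})$ is a $j$-fold Wiener integral. Its kernel is a product of rows of the matrices $G_n(k_i)^{1/2}$, supported on $k_i\in B_n$ with $\sum k_i\equiv k \pmod{2n+1}$. By (4) it is bounded by $C\prod\langle k_i\rangle^{-1}$.

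The terms with $\sum k_i=k$ converge in $L^2(H^{-1/4})$ by dominated convergence, because $\sum_k\langle k\rangle^{-1/2-7/4}<\infty$. This also proves the existence of the continuum limits. In the other terms, $\sum k_i$ takes boundedly many values, all outside $B_n$. Their squared norm is at most $Cn^{-7/4}\sum_{k\in B_n}\langle k\rangle^{-1/2}\le Cn^{-1/4}$. Hypercontractivity upgrades the convergence to $L^q$. The zero mode gives $U_n(\phi^{(n)})\to U(\phi)$.

For $2\le N\le n$, let $U_{n,N}$ be the interaction formed from $\Pi_N\phi^{(n)}$, Wick ordered with its own covariance. That covariance is $O(\log N)$, so $U_{n,N}\ge-C(\log N)^p$. By (5),
$$\|U_n-U_{n,N}\|_{L^2}^2\le C\sum_{k\notin B_N}\langle k\rangle^{-2-7/4}\le CN^{-7/4}.$$
Hypercontractivity therefore bounds the probability of $U_n<-C(\log N)^p-1$ by $C\exp(-N^{7/(8p)}/C)$. For $N>n$ this event is empty. So every moment of $e^{-U_n}$ is bounded uniformly in $n$, and the last claim follows. ∎

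## Derivation of the Langevin equation.

We first write the motion in terms of the normal modes of its linear part. All linear information is then contained in a resolvent at real Laplace parameter $z>0$, where the cells act as a positive random potential. Averaging this potential gives the free limit. Invariance of the Gibbs measure then carries the nonlinear force through the limit.

**The Hamiltonian.** Each cell has a field mass $m_c>0$, a spring constant $\kappa_c\ge0$ and a frequency $\omega_c>0$. These triples are independent over the cells, and $\mathbb E$ denotes the average over this disorder. The energy is
$$H=\tfrac12\langle\phi,A\phi\rangle+U(\phi)+\tfrac12\sum_c m_c\dot\phi_c^2+\tfrac12\sum_c\kappa_c\Big[(q_c-\phi_c)^2+\omega_c^{-2}\dot q_c^2\Big]. \tag{6}$$
The coordinate $q_c$ is omitted when $\kappa_c=0$. The interaction $U$ is zero or the polynomial $U_n$ above, and $F=\nabla U$. The flow is global because $H$ is coercive.

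For fixed disorder we draw the initial data from the invariant measure $\mathbf P\propto e^{-H}$, with expectation $\mathbf E$. Let $\mathbf P^0$ be the Gaussian measure obtained for $U=0$. Then $\mathbf P=\rho(\phi(0))\,\mathbf P^0$, where $\rho$ is the normalised weight $e^{-U}$. The law of $\phi(t)$ depends neither on $t$ nor on the disorder.

Solving for $q_c$ gives the analogue of the equation in [1]:
$$m_c\ddot\phi_c+\kappa_c\int_0^t\cos\big(\omega_c(t-s)\big)\dot\phi_c(s)\,ds+(A\phi+F(\phi))_c=\eta_c(t). \tag{7}$$
The forces
$$\eta_c(t)=\kappa_c\big[(q_c-\phi_c)(0)\cos\omega_ct+\omega_c^{-1}\dot q_c(0)\sin\omega_ct\big]$$
are independent centred Gaussian processes with covariances $\kappa_c\cos\omega_c(t-s)$.

**Normal modes and memory functions.** Choose linear combinations $X_j$ of the positions that bring the quadratic part of (6) to the form $\frac12\sum_j(\dot X_j^2+\varpi_j^2X_j^2)$. Write $\phi=\sum_jX_je_j$, with cochains $e_j$. Then
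$$\ddot X_j+\varpi_j^2X_j=-\langle e_j,F(\phi)\rangle. \tag{8}$$
Under both $\mathbf P$ and $\mathbf P^0$ the velocities $\dot X_j$ are independent standard Gaussians. Eliminating $q$ by a Schur complement gives
$$R(z):=\sum_j\frac{e_je_j^{\mathsf T}}{z^2+\varpi_j^2}=(A+V(z))^{-1},\qquad V_c(z)=m_cz^2+\frac{\kappa_cz^2}{z^2+\omega_c^2}, \tag{9}$$
where $V$ is diagonal. In particular $R(0)=G$.

Let $Z(t)$ be the field evolved by the linear flow from the same initial data as $\phi(t)$. Under $\mathbf P^0$ it is a stationary Gaussian process with covariance
$$C(t)=\sum_j\frac{\cos\varpi_jt}{\varpi_j^2}\,e_je_j^{\mathsf T},\qquad \int_0^\infty e^{-zt}C(t)\,dt=\frac{G-R(z)}{z}. \tag{10}$$
For a cochain $f$ define the measure $\sigma^f=\sum_j\varpi_j^{-2}\langle f,e_j\rangle^2\delta_{\varpi_j}$. It has mass $\langle f,Gf\rangle$, and
$$\langle f,C(t)f\rangle=\int\cos(\varpi t)\,d\sigma^f,\qquad \langle f,R(z)f\rangle=\int\frac{\varpi^2}{z^2+\varpi^2}\,d\sigma^f. \tag{11}$$
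Solving (8) by Duhamel's formula and integrating once in time gives the exact identity
$$\int_0^t(\phi-Z)(s)\,ds=-\int_0^t\big(G-C(t-s)\big)F(\phi(s))\,ds. \tag{12}$$

**Averaging over the cells.** The field yields locally to the force of a cell, with compliance $g_c$. For this reason the quantity to be averaged is $V_c/(1+g_cV_c)$.

**Theorem 1.** *Let $K$ and $A$ be arbitrary, and let $V$ be diagonal with independent entries in $(0,\infty)$. Put*
$$\tau_c=\mathbb E\,\frac{V_c}{1+g_cV_c},\qquad \theta=\max_c\mathbb E\,\frac{V_c}{1+V_c/\|A\|}.$$
*Then for every cochain $f$,*
$$\mathbb E\,\big\|(A+V)^{-1}f-(A+\tau)^{-1}f\big\|^2\le\tfrac12\,b\,(1+\theta\|G\|)\,\langle f,Gf\rangle. \tag{13}$$

*Proof.* Regard $g$, $\tau$ and $T=V(1+gV)^{-1}$ as diagonal matrices. Put $u=(A+\tau)^{-1}f$ and $W=(V^{-1}+G)^{-1}$. Then
$$Gf=u+G\tau u,\qquad (A+V)^{-1}=G-GWG .$$
Since $V^{-1}T=1-gT$, we have
$$y:=W^{-1}Tu-Gf=(G-g)(T-\tau)u-g\tau u .$$
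Substituting $WGf=Tu-Wy$ gives
$$(A+V)^{-1}f-u=-G(T-\tau)u+GWy. \tag{14}$$

Because $T_c\le1/g_c$, we have $(G^2)_{cc}\,\mathbb ET_c^2\le b\,\tau_c$. By independence,
$$\mathbb E\|G(T-\tau)u\|^2=\sum_cu_c^2\,(G^2)_{cc}\operatorname{Var}T_c\le b\langle u,\tau u\rangle,$$
$$\mathbb E\|y\|^2=\sum_cu_c^2\Big[\big((G^2)_{cc}-g_c^2\big)\operatorname{Var}T_c+g_c^2\tau_c^2\Big]\le b\langle u,\tau u\rangle .$$

The inequalities $\|A\|^{-1}\le G\le W^{-1}$ imply
$$\|GWy\|^2\le\|G\|\,\langle y,Wy\rangle\le\|G\|\sum_c\frac{V_c}{1+V_c/\|A\|}\,y_c^2 .$$
The matrix $G-g$ has zero diagonal, so $y_c$ is independent of $V_c$. Hence $\mathbb E\|GWy\|^2\le\theta\|G\|\,b\langle u,\tau u\rangle$.

Finally, $\langle u,\tau u\rangle=\langle f,u\rangle-\langle u,Au\rangle\le\frac14\langle f,Gf\rangle$. Inserting these bounds in (14) proves (13). ∎

**The free field.** Write $\tau_{n,c}(z)$ and $\theta_n(z)$ for the quantities of Theorem 1 formed with $V(z)$ on $K_n$. Let $\Sigma:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\Sigma(0+)=0$ and $\Sigma(\infty)=\infty$. Our condition on the cells is
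$$\max_c|\tau_{n,c}(z)-\Sigma(z)|\to0\qquad\text{for every }z>0. \tag{15}$$

**Theorem 2.** *Let $(K_n,A_n)$ be admissible and $U=0$.*

*(i) If (15) holds, there is a stationary covariance $\mathcal C(t)$ on $\mathcal H$ with*
$$\int_0^\infty e^{-zt}\mathcal C(t)\,dt=\frac{\mathcal G-(\mathcal A+\Sigma(z))^{-1}}{z}. \tag{16}$$
*For all $f,f'\in\mathcal H$, $\langle f',C_n(t)f\rangle\to\langle f',\mathcal C(t)f\rangle$ locally uniformly in $t$, in probability over the disorder.*

*(ii) Suppose that on each $K_n$ the cell parameters are identically distributed and $g_c$ is constant. If $C_n$ converges in this sense to a covariance satisfying (16), then (15) holds.*

Formula (16) describes the linear Langevin equation with memory function $\Sigma(z)/z$. For $\Sigma(z)=\gamma z$ it gives $\mathcal C(t)=\mathcal Ge^{-|t|\mathcal A/\gamma}$, the stationary covariance of $\gamma\partial_t\phi=-\mathcal A\phi+\sqrt{2\gamma}\,\xi$. In the setting of (ii), this white noise limit therefore holds exactly when $\tau_n(z)\to\gamma z$ for all $z>0$.

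*Proof.* (i) The function $V_c(z)/z^2$ is nonincreasing, so $V_c(z)/L\le V_c(z/\sqrt L)$. Since $g_c\le L/\|A\|$, it follows that
$$\theta_n(z)\le L_n\max_c\tau_{n,c}(z/\sqrt{L_n}).$$
Fix $\epsilon\in(0,1)$ and distinguish whether $L_n\le\epsilon^{-2}$. As $\tau_{n,c}$ is increasing,
$$b_n\theta_n(z)\le b_n\epsilon^{-2}\max_c\tau_{n,c}(z)+b_nL_n\max_c\tau_{n,c}(\epsilon z).$$
Let $n\to\infty$ and then $\epsilon\to0$. By (A2) and $\Sigma(0+)=0$ we get $b_n\theta_n(z)\to0$. Theorem 1, (3) and (15) now give $R_n(z)f\to(\mathcal A+\Sigma(z))^{-1}f$ in probability.

Every subsequence has a further subsequence along which, almost surely, this holds for all rational $z>0$ and a countable dense set of $f$. It then holds for all $f$, since $\|R_n\|\le\|G_n\|$. Freeze such a realisation. By (11),
$$\sigma_n^f\big((z,\infty)\big)\le2\langle f,R_n(z)f\rangle\to2\langle f,(\mathcal A+\Sigma(z))^{-1}f\rangle .$$
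The right side tends to zero as $z\to\infty$, so the measures $\sigma_n^f$ are tight. Their masses and Stieltjes transforms converge, so they converge weakly to a measure that depends only on $\mathcal A$, $\Sigma$ and $f$. Their cosine transforms then converge locally uniformly. Polarisation defines $\mathcal C(t)$, and (10) gives (16) for rational $z$. Monotonicity of $\Sigma$ extends it to all $z$.

(ii) By (10), $R_n(z)\to(\mathcal A+\Sigma(z))^{-1}$ weakly in probability. Suppose that $\tau_n(z)\ge\Sigma(z)+2\delta$ along a subsequence, for some $z$ and $\delta>0$. Truncate the potential to $V'_c=\min(V_c(z),\bar V_n)$, choosing $\bar V_n$ so that the corresponding average is $\tau'=\Sigma(z)+\delta$.

Since $\tau'\ge\tau_n\,g_n\bar V_n/(1+g_n\bar V_n)$, the numbers $g_n\bar V_n$ are bounded. So is $\theta'\le(1+g_n\bar V_n)\tau'$. Theorem 1 gives $(A_n+V')^{-1}\to(\mathcal A+\Sigma(z)+\delta)^{-1}$, which contradicts $R_n(z)\le(A_n+V')^{-1}$.

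Hence $\limsup\tau_n(z)\le\Sigma(z)$ for every $z$. This upper bound is all that was used to prove $b_n\theta_n(z)\to0$. By Theorem 1 and (3), any limit point $s$ of $\tau_n(z)$ satisfies $(\mathcal A+s)^{-1}=(\mathcal A+\Sigma(z))^{-1}$. Thus $s=\Sigma(z)$. ∎

**The Langevin equation.** We return to the square complexes with interaction $U_n$, and take $\Sigma(z)=\gamma z^a$ with $\gamma>0$ and $0<a<2$. In terms of Mittag-Leffler functions,
$$\mathcal C(t)=\mathcal G\,E_a(-|t|^a\mathcal A/\gamma),\qquad r(t):=-\mathcal C'(t)=\gamma^{-1}t^{a-1}E_{a,a}(-t^a\mathcal A/\gamma)\quad(t>0).$$
For $0<a<2$ and $x\ge0$ one has $|E_{a,a}(-x)|\le C/(1+x)$ [22, Theorem 1.6]. Since $\mathcal A(k)\asymp\langle k\rangle^2$, this gives
$$\|r(t)\|_{H^{-1/4}\to H^{3/2}}\le C\,t^{a/8-1}. \tag{17}$$

Let $Z$ be the stationary centred Gaussian process with covariance $\mathcal C$, with its law reweighted by $\rho(Z(0))$. Then $Z(0)$ has law $\nu$. By Hölder's inequality and the Lemma, every $:\!Q(Z(\cdot))\!:$ lies almost surely in $L^q_{\rm loc}([0,\infty);H^{-1/4})$ for all $q<\infty$. The limiting equation is
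$$\phi=Z+v,\qquad v(t)=-\int_0^tr(t-s)\sum_\alpha\frac1{\alpha!}:\!\partial^\alpha\nabla P(Z(s))\!:\,v(s)^\alpha\,ds, \tag{18}$$
with a finite sum over multi-indices. The products make sense for $v(s)\in H^{3/2}$. Indeed, $H^{3/2}(\mathbb T^2)$ is an algebra and acts boundedly on $L^2$. It therefore acts on $H^{1/4}$ by interpolation and on $H^{-1/4}$ by duality.

For $a=1$, $Z$ solves $\gamma\partial_tZ=-\mathcal AZ+\sqrt{2\gamma}\,\xi$ with $\xi$ independent of $Z(0)$. Then (18) is the standard formulation [17,18] of the Parisi–Wu equation
$$\gamma\,\partial_t\phi=-\mathcal A\phi\;-:\!\nabla P(\phi)\!:+\sqrt{2\gamma}\,\xi,\qquad \phi(0)\sim\nu. \tag{19}$$
For other $a$ it is the corresponding equation with memory function $\gamma z^{a-1}$.

**Theorem 3.** *Let $D=2$ and assume (15) with $\Sigma(z)=\gamma z^a$, $0<a<2$. For every $t_0>0$, equation (18) has almost surely a unique solution $v\in C([0,t_0];H^{3/2})$. The process $\phi=Z+v$ is stationary with marginal $\nu$.*

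*In probability over the disorder, the law of the Hamiltonian field $\phi_n$ under $\mathbf P_n$ converges weakly to that of $\phi$. The convergence holds in $\mathcal X=L^2([0,t_0];H^{-1/4})$ and for finite-dimensional distributions in $H^{-1/4}$.*

*Proof.* It suffices to work along a subsequence with frozen disorder, as in the proof of Theorem 2(i). Thus each family $(\sigma_n^f)_n$ is tight, and $C_n(t)\to\mathcal C(t)$ weakly.

*Step 1: uniqueness.* Let $v,v'$ be two solutions with the same $Z$, and put $\delta(t)=\|v(t)-v'(t)\|_{H^{3/2}}$. Let $Y(s)$ be the sum of the $H^{-1/4}$ norms of the Wick polynomials in (18). By (17),
$$\delta(t)\le C'\int_0^t(t-s)^{a/8-1}Y(s)\,\delta(s)\,ds,$$
where $C'$ depends on the sup norms of $v$ and $v'$. For $q>8/a$, Hölder's inequality gives $\delta(t)^q\le C''\int_0^tY^q\delta^q\,ds$. Gronwall's lemma gives $\delta=0$.

*Step 2: compactness.* By the Lemma, $\rho_n$ is bounded in $L^2(\mu_n)$. For any linear function $\ell$ of the initial data with values in a Hilbert space, the Gaussian fourth moment bound gives
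$$\mathbf E_n\|\ell\|^2\le\|\rho_n\|_{L^2}\big(\mathbf E^0_n\|\ell\|^4\big)^{1/2}\le C\,\mathbf E_n^0\|\ell\|^2. \tag{20}$$
With (4) and invariance of the two Gibbs measures, this yields
$$\sup_{n,t}\mathbf E_n\big(\|\phi_n(t)\|_{H^{-1/8}}^2+\|Z_n(t)\|_{H^{-1/8}}^2\big)<\infty. \tag{21}$$

To control time increments, fix $w>0$ and split $\langle f,\phi_n\rangle=\sum_j\langle f,e_j\rangle X_j$ according to whether $\varpi_j\le w$. Along the *nonlinear* flow the velocities remain standard Gaussians. The time derivative of the low part therefore has second moment
$$\sum_{\varpi_j\le w}\langle f,e_j\rangle^2\le w^2\langle f,G_nf\rangle .$$
By invariance and (20), the high part has second moment at most $C\sigma_n^f((w,\infty))$ at every time. Hence
$$\mathbf E_n\langle f,\phi_n(t)-\phi_n(s)\rangle^2\le C\Big(w^2|t-s|^2\|f\|^2+\sigma_n^f\big((w,\infty)\big)\Big).$$
The same bound for $Z_n$ follows from (11) and (20). Apply these bounds to finitely many Fourier modes, and use (21) for the remaining ones. Tightness of $\sigma_n^f$ gives
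$$\lim_{\epsilon\to0}\ \sup_n\sup_{|t-s|\le\epsilon}\mathbf E_n\big(\|\phi_n(t)-\phi_n(s)\|^2_{H^{-1/4}}+\|Z_n(t)-Z_n(s)\|^2_{H^{-1/4}}\big)=0. \tag{22}$$

Project on finitely many Fourier modes and average over the intervals of a fine time partition. By (21) and (22), this changes $\phi_n$ and $Z_n$ arbitrarily little in $L^2(\mathbf P_n;\mathcal X)$, uniformly in $n$. The projections are bounded in mean square in a finite-dimensional space. So $(\phi_n,Z_n)$ is tight in $\mathcal X^2$. Let $(\phi,Z)$ be a limit point in law.

*Step 3: the linear field and the force.* Under $\mathbf P_n^0$, convergence of the covariances and the bounds of Step 2 show that $(Z_n(0),Z_n)$ converges to its Gaussian limit. For bounded continuous $\rho'$ on $H^{-1/4}$, the Lemma gives
$$\|\rho_n-\rho'\|_{L^1(\mu_n)}\to\|\rho-\rho'\|_{L^1(\mu)},$$
and the right side can be made arbitrarily small. Hence under $\mathbf P_n$ the limit $Z$ has the reweighted law used in (18).

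Next, $\phi_n(t)$ has law $\nu_n$, and $\nu_n\to\nu$. So $\phi(t)$ has law $\nu$ for almost every $t$. For bounded continuous $\Phi:H^{-1/4}\to H^{-1/4}$, the Lemma gives
$$\|F_n-\Phi\|_{L^2(\nu_n;H^{-1/4})}\to\|F-\Phi\|_{L^2(\nu;H^{-1/4})}.$$
Such maps are dense in $L^2(\nu;H^{-1/4})$ and act continuously on $\mathcal X$. By stationarity of $\phi_n$, it follows that
$$(\phi_n,Z_n,F_n(\phi_n))\to(\phi,Z,F(\phi))\quad\text{in law in }\mathcal X^3 .$$
By Skorokhod's theorem we may take this convergence to be almost sure.

*Step 4: the equation.* Cauchy–Schwarz in (10), together with (4), gives
$$|\langle f',C_n(t)f\rangle|\le\langle f',G_nf'\rangle^{1/2}\langle f,G_nf\rangle^{1/2}\le C\|f'\|_{H^{-1}}\|f\| .$$
Thus $(G_n-C_n(t))f$ is bounded in $H^1$, uniformly in $n$ and $t$. It converges weakly for each $t$. By compact embedding and dominated convergence, it converges in $L^2([0,t_0];H^{1/4})$.

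We can therefore pair (12) with $f$ and pass to the limit. For $v=\phi-Z$ this gives
$$\int_0^t\langle f,v(s)\rangle\,ds=-\int_0^t\big\langle(\mathcal G-\mathcal C(t-s))f,\,F(\phi(s))\big\rangle\,ds .$$
Since $\mathcal G-\mathcal C(t)=\int_0^tr$, we obtain for almost every $t$
$$v(t)=-\int_0^tr(t-s)F(\phi(s))\,ds. \tag{23}$$
The marginal of $\phi$ is $\nu$, so almost surely $F(\phi(\cdot))\in L^q([0,t_0];H^{-1/4})$ for all $q<\infty$. By (17), the right side of (23) belongs to $C([0,t_0];H^{3/2})$. We take this version of $v$.

Wick ordering commutes with translations. At cutoff $N$, Taylor's formula therefore reads
$$:\!\nabla P(\Pi_N\phi)\!:\;=\sum_\alpha\frac1{\alpha!}:\!\partial^\alpha\nabla P(\Pi_NZ)\!:(\Pi_Nv)^\alpha .$$
For almost every $s$, the laws of $\phi(s)$ and $Z(s)$ are absolutely continuous with respect to $\mu$. So the Wick polynomials on both sides converge in probability in $H^{-1/4}$. Also $\Pi_Nv(s)\to v(s)$ in $H^{3/2}$. Letting $N\to\infty$ turns (23) into (18).

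*Step 5: conclusion.* Every limit point thus solves (18), with the same law of $Z$. Couple any two limit points conditionally independently given $Z$. By Step 1 they coincide. Hence $v$ is a measurable function of $Z$, and the limit law is unique. This proves existence and convergence in $\mathcal X$.

By (22), $\phi_n(t)$ is close in probability to its average over $[t,t+\epsilon]$, uniformly in $n$. The same holds for $\phi$, because $Z$ is continuous in mean square and $v$ is continuous. These averages are continuous functions on $\mathcal X$, after enlarging $t_0$ if necessary. So the finite-dimensional distributions converge, and stationarity passes to the limit. ∎

**Two examples.** Both are on cubical complexes with $D\ge2$. We write $g=g_n$, which tends to zero.

*One oscillator per cell.* Take a common mass $m\to0$, a common spring constant $\kappa\to\infty$, and frequencies uniform on $(0,\Omega)$. The map $V\mapsto V/(1+gV)$ is 1-Lipschitz, so up to an error at most $mz^2$,
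$$\tau_n(z)=\frac1\Omega\int_0^\Omega\frac{\kappa z^2\,d\omega}{(1+\kappa g)z^2+\omega^2}=\frac{\kappa z}{\Omega\sqrt{1+\kappa g}}\arctan\frac{\Omega}{z\sqrt{1+\kappa g}} .$$
Suppose that
$$\gamma_n:=\frac{\gamma_0}{\sqrt{1+\kappa g}}\to\gamma\in(0,\infty),\qquad\text{where }\ \gamma_0=\frac{\pi\kappa}{2\Omega}. \tag{24}$$
Then $\Omega/\sqrt{1+\kappa g}=\pi/\big(2\gamma_n(g+\kappa^{-1})\big)\to\infty$, and so $\tau_n(z)\to\gamma z$. Theorems 2 and 3 give the Parisi–Wu equation with friction $\gamma$. No relation between $m$ and the other parameters is needed.

Compare this with the force $\eta$ in (7), for fixed $\gamma_0$ and bounded $\kappa g$. For a trigonometric polynomial $f$, the covariance of $\langle f,\eta\rangle$ at time lag $t$ is $\kappa\sum_cf_c^2\cos\omega_ct$. This is the analogue of the finite sum in [1]. Its disorder average is
$$\|f\|^2\,\kappa\,\frac{\sin\Omega t}{\Omega t}\ \longrightarrow\ 2\gamma_0\,\|f\|^2\,\delta(t).$$
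After smearing with a test function of $t$, its variance is at most
$$C\,\frac{\kappa^2}{\Omega}\sum_cf_c^4\le C\kappa h^D\le C\,\frac{h^D}{g}\to0 .$$
So $\eta$ does become white, with strength $2\gamma_0$. Nevertheless, by (24), the limiting equation has friction $\gamma_0$ only if $\kappa g\to0$.

*No oscillators.* Take $\kappa_c=0$ and $m_c=M\chi_c^{-2/a}$, with $\chi_c$ uniform on $(0,1)$ and $0<a<2$. With $\epsilon=gMz^2$,
$$\tau_n(z)=\frac1g\int_0^1\frac{\epsilon\,ds}{\epsilon+s^{2/a}}=\frac{\epsilon^{a/2}}{g}\int_0^{\epsilon^{-a/2}}\frac{dy}{1+y^{2/a}} .$$
The integral over $(0,\infty)$ equals $I_a=(\pi a/2)/\sin(\pi a/2)$. Choose $M$ so that $(gM)^{a/2}=\gamma g/I_a$. Then $\epsilon\to0$ and $\tau_n(z)\to\gamma z^a$, so every exponent in Theorem 3 is realised. For $a=1$ we get $M=(2\gamma/\pi)^2g$. With $\beta=0$ and cochains of degree zero, this proves that (1) converges to (2).

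## Conclusion.

A finite closed Hamiltonian system on a cell complex can produce the Parisi–Wu equation as the cells shrink. This holds for free cochains in every dimension $D\ge2$, and for renormalised polynomial interactions in two dimensions, with couplings between degrees. The limiting memory is determined by $\mathbb E[V_c/(1+g_cV_c)]$, so it depends on the geometry as well as on the background modes.

The results concern classical dynamics in finite volume, started in equilibrium, and the convergence is in probability over the disorder. The operator-valued model of [1] is not treated. Neither is $\phi^4_3$: our proof uses that the renormalised force is a square-integrable function of the field at a single time, which is special to low dimension.
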